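\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Facts}
\newtheorem{stp}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{qst*}{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
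\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\begin{document}

\title[Gorenstein projective modules over determinantal rings]{Gorenstein
projective modules over determinantal rings and cones over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is G-regular if its finitely generated Gorenstein projective modules
are projective, and strongly G-regular if all of them are. We show that the
ring defined by the $2\times2$ minors of a generic $m\times n$ matrix,
$2\le m\le n$, is strongly G-regular exactly when $n=m+1$ or $m=2<n$. For
larger minors we decide all cases except one family. Furthermore, we exhibit
normal isolated singularities, some toric and some of dimension two, which
are G-regular but not strongly G-regular.
\end{abstract}

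\maketitle

\section{Introduction}

\noindent
In this paper all rings are commutative and noetherian, and $k$ is a field.

A module is \emph{Gorenstein projective} if it is a cokernel in an exact
complex of projective modules that stays exact under $\Hom(-,P)$ for every
projective module $P$. The finitely generated ones are the totally reflexive
modules. Takahashi \cite{T08} calls a ring \emph{G-regular} if all totally
reflexive modules are projective, and Christensen, Foxby, and Holm
\cite[Problem 1.30]{CFH} ask for a description of such local rings. Kimura,
Mifune, Otake, and Takahashi \cite{KMOT} call a ring \emph{strongly G-regular}
if all Gorenstein projective modules are projective.

Chen \cite[Problem C]{Chen} asked whether the two notions agree for artin
algebras. This was recently disproved by a commutative artinian example
\cite[Theorem 1.4]{KMOT}. In positive dimension the notions also differ,
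because G-regularity does not localize. That reason is not available when the
punctured spectrum is regular. The authors of \cite{KMOT} also begin to test
classical singularities for strong G-regularity: they treat some Veronese
rings and ask about the others \cite[Example 2.5 and Question 2.6]{KMOT}.
Their work leads to the following, which to our knowledge has been open.

\begin{qst*}
Which generic determinantal rings are strongly G-regular? Is every G-regular
normal isolated singularity strongly G-regular?
\end{qst*}

We answer the second question in the negative. We answer the first completely
for $2\times2$ minors, and for larger minors with the exception of one family.
First we recall what is known.

By a theorem of Iyengar and Krause \cite{IK}, a Cohen--Macaulay local ring $R$
with canonical module $\omega_R$ is strongly G-regular if and only if $R$ and
$\omega_R$ generate the bounded derived category. For a non-Gorenstein
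isolated singularity it is enough that they generate the residue field. This
holds for Burch rings and, over an infinite field, for rings of minimal
multiplicity and for almost Gorenstein rings; see \cite{T23} and
\cite[Example 2.4]{KMOT}.

In the other direction, the usual way to show that a ring is not strongly
G-regular is to write down a totally acyclic complex. Takahashi and Watanabe
\cite{TW} do this with finitely generated modules over certain cones over
curves, and \cite{KMOT} does it with infinitely generated ones. We write down
no such complex. Instead we show, by counting degrees, that the shifts of $R$
and $\omega_R$ can behave like simple objects from which the residue field
cannot be assembled. Our main results, Theorems \ref{thm:main} and
\ref{thm:curves}, contain the following.

\begin{thm*}
Let $2\le m\le n$, and let $R$ be the local ring at the vertex of the cone of
$m\times n$ matrices of rank at most one over $k$. Then
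\[
R \text{ is strongly G-regular}\quad\Longleftrightarrow\quad
n=m+1 \ \text{ or }\ m=2<n .
\]
If $m=3$ and $n\ge5$, then every totally reflexive $R$-module is free, yet $R$
has a Gorenstein projective module which is not free. The same holds for the
cone over a non-hyperelliptic complex curve of genus $g\ge6$, embedded by a
general line bundle whose degree $e$ satisfies $2g+3\le e\le 3g-3$.
\end{thm*}

Section \ref{sec:thick} collects the results that we quote, and reduces the
problem to graded modules. Section \ref{sec:obs} gives the obstruction to
generating the residue field, and Section \ref{sec:bundles} verifies it for
two families of cones. The main theorems are in Section \ref{sec:main}. They
use one positive result, for $m\times(m+1)$ matrices, whose proof is technical
and is postponed to Section \ref{sec:stairs}.

\section{Building the residue field}\label{sec:thick}

In this section, we translate strong G-regularity into a question about
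graded derived categories.

\begin{dfn}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega_R$. We
say that $\omega_R$ \emph{builds the residue field} if the residue field
belongs to $\thick(R\oplus\omega_R)$, the smallest thick subcategory of
$\Db(\operatorname{mod}R)$ that contains $R$ and $\omega_R$.
\end{dfn}

For non-Gorenstein $R$ this is the \emph{quasi-dominance} of \cite{T23}; see
\cite[Remark 2.3]{KMOT}.

\begin{fct}\label{facts}
Let $R$ be a Cohen--Macaulay local ring, essentially of finite type over a
field.
\begin{enumerate}
\item[(a)] $R$ is strongly G-regular if and only if
$\thick(R\oplus\omega_R)=\Db(\operatorname{mod}R)$; see
\cite[Theorem 5.3]{IK} and \cite[\S1]{KMOT}. In that case $\omega_{R_\fp}$
builds the residue field of $R_\fp$ for every prime $\fp$.
\item[(b)] Assume that every singular localization $R_\fp$ is non-Gorenstein,
and that its canonical module builds its residue field. Then $R$ is strongly
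G-regular \cite[Theorem 1.2]{KMOT}.
\item[(c)] If the canonical module of $R/(\boldsymbol x)$ builds the residue
field for some regular sequence $\boldsymbol x$, then so does $\omega_R$
\cite[Proposition 2.7]{KMOT}.
\item[(d)] For $c,u\ge2$ the ring $k[y_1,\dots,y_c]/(y_1,\dots,y_c)^u$ is a
non-Gorenstein Burch ring. Hence its canonical module builds the residue field
\cite[Example 2.4(1)]{KMOT}.
\item[(e)] Assume that $R/(\boldsymbol x)$ is artinian with Hilbert function
$(1,h_1,h_2)$ for some regular sequence $\boldsymbol x$. If $h_2\ge2$ and
$h_1\neq h_2+1$, then $R$ is G-regular. Indeed, $R/(\boldsymbol x)$ is
G-regular by Yoshino \cite[Theorem 3.1]{Yos}, and a non-free totally reflexive
$R$-module would remain so modulo $\boldsymbol x$.
\end{enumerate}
\end{fct}

\begin{stp}\label{setup}
Let $A$ be a standard graded Cohen--Macaulay $k$-algebra of dimension $d$,
with irrelevant ideal $\fm$, and put $R=A_\fm$. Let $\omega$ be the graded
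canonical module and $a$ the $a$-invariant. Set
\[
L=\omega(-a)\qquad\text{and}\qquad s=d+a ,
\]
so that the lowest non-zero degree of $L$ is $0$. For a finitely generated
graded module $M$ put $\reg M=\sup\{p+j \mid H^p_\fm(M)_j\ne0\}$.

Let $\D$ be the bounded derived category of finitely generated graded
$A$-modules, so $\Hom_\D(M,M'(j)[i])=\Ext^i_A(M,M')_j$. Let $\T$ be the
smallest triangulated subcategory of $\D$ that contains $A(j)$ and $L(j)$ for
all $j\in\mathbb Z$.
\end{stp}

The next lemma is of a standard type. We include a proof for convenience.

\begin{lem}\label{lem:graded}
The module $\omega_R$ builds the residue field if and only if $k$ is a retract
in $\D$ of an object of $\T$.
\end{lem}

\begin{proof}
For ``if'', forget the grading and localize.

For ``only if'', call $Z\in\Db(\operatorname{mod}R)$ \emph{good} if every
morphism $Z\to X_\fm$ with $X\in\D$ factors through $t_\fm$ for some morphism
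$t\colon T\to X$ in $\D$ with $T\in\T$. For $G,X\in\D$ one has
\[
\Hom_{\Db(\operatorname{mod}R)}(G_\fm,X_\fm)
=\Bigl(\bigoplus\nolimits_j\Hom_\D(G(-j),X)\Bigr)_\fm. \tag{$*$}
\]
Take $G=A\oplus L$. A morphism $G_\fm\to X_\fm$ is a unit times a finite sum
$\sum f_j$ of homogeneous morphisms, so it factors through
$(f_j)\colon\bigoplus G(-j)\to X$. Thus $R\oplus\omega_R$ is good.

Shifts and retracts of good objects are good. Let $Z'\to Z\to Z''$ be an exact
triangle with $Z'$ and $Z''$ good, and let $f\colon Z\to X_\fm$ be given.
Choose $T'\to X$ through which $f|_{Z'}$ factors, and let $p\colon X\to X'$ be
its cone. Then $p_\fm f$ factors through a morphism $Z''\to X'_\fm$. Choose
$T''\to X'$ through which that morphism factors, and let $q\colon X'\to X''$
be its cone. Then $(qp)_\fm f=0$, so $f$ factors through the fibre of $qp$. By
the octahedral axiom this fibre is an extension of $T'$ and $T''$, so it lies
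in $\T$. Hence $Z$ is good.

It follows that all objects of $\thick(R\oplus\omega_R)$ are good. If $k$ is
one of them, then $1_k=t_\fm h$ with $t\colon T\to k$ in $\D$ and $T\in\T$.
For $G=k$ the sum in $(*)$ is killed by $\fm$, so $h$ is a finite sum of
homogeneous morphisms $h_j$. Comparing components of degree zero gives
$th_0=1_k$.
\end{proof}

\section{An obstruction}\label{sec:obs}

In this section, we give a condition under which the canonical module does not
build the residue field. The first lemma is the familiar argument by which a
simple-minded collection yields a t-structure, cf.\ \cite{AN,KY}.

\begin{lem}\label{lem:sort}
Let $\cS$ be a set of objects in a triangulated category. Assume, for all
$S,S'\in\cS$, that $\Hom(S,S'[\nu])=0$ for $\nu<0$, and that every non-zero
morphism $S\to S'$ is an isomorphism. Let $K$ be an object such that, for all
$S\in\cS$,
\[
\Hom(S,K[\nu])=0 \ \text{ for } \nu\le0
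\qquad\text{and}\qquad
\Hom(K,S[\nu])=0 \ \text{ for } \nu<0 .
\]
If $K$ is a retract of an object in the triangulated subcategory generated by
$\cS$, then $K=0$.
\end{lem}

\begin{proof}
Write $C*C'$ for the class of objects $X$ that fit in an exact triangle
$C\to X\to C'$. This operation is associative. Every object $X$ of the
triangulated subcategory generated by $\cS$ lies in some $C_1*\dots*C_r$,
where each $C_i$ is a shift of an object of $\cS$.

Let $V=S[i]$ with $i<0$, and let $U=S'[i']$ with $i'\ge0$. By assumption,
every morphism $U\to V[1]$ is zero or an isomorphism. So an object of $V*U$ is
either $U\oplus V$, which lies in $U*V$, or zero. Adjacent factors $V,U$ can
therefore be interchanged or deleted. After finitely many such moves we get an
exact triangle $X'\to X\to X''$, where $X'$ is an iterated extension of
objects $S[i]$ with $i\ge0$, and $X''$ is one of objects $S[i]$ with $i<0$.

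Now $\Hom(X',K)=0=\Hom(K,X'')$. Suppose that $K\to X\to K$ is the identity.
The second arrow factors through $X''$, and so the identity of $K$ is zero.
\end{proof}

\begin{thm}\label{thm:obs}
In Setup \ref{setup}, assume that:
\begin{enumerate}
\item $s\ge2$;
\item $L$ has a linear resolution, that is, the $i$th module in its minimal
free resolution is generated in degree $i$;
\item $\Ext^i_A(L,A)_j=0$ whenever $i+j\le1$.
\end{enumerate}
Then $\omega_R$ does not build the residue field. In particular, $R$ is not
strongly G-regular.
\end{thm}

\begin{proof}
For graded modules $M$ and $M'$ put
\[
E^\nu(M,M')=\bigoplus\nolimits_{i+j=\nu}\Ext^i_A(M,M')_j .
\]
For all integers $j$ and $j'$, the group
$\Hom_\D\bigl(M(j)[-j],M'(j')[-j'][\nu]\bigr)$ is the component of internal
degree $j'-j$ in $E^\nu(M,M')$.

Since $\RHom_A(L,L)\simeq A$, and by (3), we have
\[
E^\nu(A,A)=E^\nu(L,L)=A_\nu,\qquad E^\nu(A,L)=L_\nu,\qquad
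E^\nu(L,A)=0\ \text{ for }\nu\le1. \tag{$*$}
\]
By (2), the complex $k\Lotimes_AL$ is a sum of copies of the objects
$k(-i)[i]$. Moreover, $\Ext^i_A(k,L)_j$ is non-zero only for $(i,j)=(d,a)$,
and $\RHom_A(k,A)\simeq\RHom_A(k\Lotimes_AL,L)$. Consequently,
\[
\begin{aligned}
E^\nu(A,k)=E^\nu(L,k)&=0 &&\text{for }\nu\ne0,\\
E^\nu(k,A)=E^\nu(k,L)&=0 &&\text{for }\nu\ne s .
\end{aligned} \tag{$**$}
\]

We apply Lemma \ref{lem:sort} to
\[
\cS=\{A(j)[-j],\ L(j)[-j-1]\mid j\in\mathbb Z\}
\qquad\text{and}\qquad K=k[-2].
\]
For $S,S'\in\cS$, the group $\Hom(S,S'[\nu])$ is a component of one of
\[
E^\nu(A,A),\quad E^\nu(L,L),\quad E^{\nu-1}(A,L),\quad E^{\nu+1}(L,A).
\]
By $(*)$ it vanishes for $\nu<0$. For $\nu=0$ it vanishes unless $S=S'$, in
which case it is $k$.

The group $\Hom(S,K[\nu])$ is a component of $E^{\nu-2}(A,k)$ or of
$E^{\nu-1}(L,k)$, so it vanishes for $\nu\le0$ by $(**)$. The group
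$\Hom(K,S[\nu])$ is a component of $E^{\nu+2}(k,A)$ or of $E^{\nu+1}(k,L)$, so
it vanishes for $\nu<0$ by $(**)$ and (1).

The set $\cS$ generates $\T$, and $K\neq0$. Hence $k$ is not a retract of an
object of $\T$. Now use Lemma \ref{lem:graded} and \ref{facts}(a).
\end{proof}

Condition (3) follows from a bound on regularity.

\begin{lem}\label{lem:reg}
If $\reg\Tor^A_q(L,L)\le q+s-2$ for all $q\ge0$, then $\Ext^i_A(L,A)_j=0$
whenever $i+j\le1$.
\end{lem}

\begin{proof}
Put $T_q=\Tor_q^A(L,L)$. The isomorphism
$\RHom_A(L,A)\simeq\RHom_A(L\Lotimes_AL,L)$ gives a spectral sequence
$\Ext_A^p(T_q,L)\Rightarrow\Ext_A^{p+q}(L,A)$. By local duality,
$\Ext^p_A(T_q,L)_j$ is dual to $H^{d-p}_\fm(T_q)_{a-j}$. If it is non-zero,
then $s-p-j\le\reg T_q\le q+s-2$, that is, $p+q+j\ge2$.
\end{proof}

\section{Kernel bundles}\label{sec:bundles}

In this section, we verify the hypotheses of Theorem \ref{thm:obs} for cones
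over products of projective spaces and over curves.

Let $Y$ be a smooth projective variety of positive dimension with a very ample
line bundle $\cO(1)$, and write
$\Gamma_*(\cG)=\bigoplus_jH^0(Y,\cG(j))$. Assume that $A=\Gamma_*(\cO)$ is
standard graded and Cohen--Macaulay. Then $L=\Gamma_*(\cL)$ for the line
bundle $\cL=K_Y(-a)$. Define
\[
\cG_0=\cL,\qquad
\cM_i=\Ker\bigl(H^0(\cG_i)\otimes\cO\to\cG_i\bigr),\qquad
\cG_{i+1}=\cM_i(1).
\]

\begin{prp}\label{prp:bundles}
Assume that $s\ge2$ and that:
\begin{enumerate}
\item every $\cG_i$ is globally generated, and the multiplication map
\[
H^0(\cG_i)\otimes H^0(\cN)\longrightarrow H^0(\cG_i\otimes\cN)
\]
is surjective for $\cN=\cO(j)$ and for $\cN=\cL(j)$, for all $j\ge0$;
\item $H^p(\cL^{\otimes2}(j))=0$ whenever $p\ge1$ and $p+j\ge s-2$.
\end{enumerate}
Then $\omega_R$ does not build the residue field.
\end{prp}

\begin{proof}
The modules $\Gamma_*(\cG_i)$ vanish in negative degrees. For $i=0$ this is
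the normalization of $L$, and for $i>0$ it follows from the definition of
$\cG_i$. Hence (1) gives exact sequences
\[
0\longrightarrow\Gamma_*(\cG_{i+1})(-1)\longrightarrow H^0(\cG_i)\otimes_kA
\longrightarrow\Gamma_*(\cG_i)\longrightarrow0 .
\]
They splice to a linear resolution $F$ of $L$ with
$F_i=H^0(\cG_i)\otimes_kA(-i)$. By Theorem \ref{thm:obs} and Lemma
\ref{lem:reg}, it remains to bound the regularity of $T_q=H_q(F\otimes_AL)$.

The component of $F_q\otimes_AL$ in degree $q+j$ is
$H^0(\cG_q)\otimes H^0(\cL(j))$, which is zero for $j<0$. Let $Z_{q,j}$ be the
kernel of its multiplication map to $H^0(\cG_q\otimes\cL(j))$. Then
\[
Z_{q,j}=H^0\bigl(\cG_{q+1}\otimes\cL(j-1)\bigr).
\]
The boundaries in this component form the image of
$H^0(\cG_{q+1})\otimes H^0(\cL(j-1))$ in $Z_{q,j}$. By (1), they fill all of
$Z_{q,j}$ when $j\ge1$.

Let $q\ge1$. Since $\cG_q$ is a subsheaf of $H^0(\cG_{q-1})\otimes\cO(1)$, the
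space $Z_{q,j}$ is exactly the space of cycles. So $T_q$ is concentrated in
degree $q$, and $\reg T_q\le q\le q+s-2$.

For $q=0$, consider the map $T_0=L\otimes_AL\to\Gamma_*(\cL^{\otimes2})$. Its
kernel is $H^0_\fm(T_0)$, and we have just seen that it is concentrated in
degree $0$. Its cokernel is $H^1_\fm(T_0)$, which by (1) is concentrated in
negative degrees. For $p\ge1$ one has
$H^{p+1}_\fm(T_0)_j=H^p(\cL^{\otimes2}(j))$, which by (2) vanishes unless
$p+1+j\le s-2$. Hence $\reg T_0\le s-2$.
\end{proof}

For a generic $m\times n$ matrix $X$, we write $A_t(m,n)=k[X]/I_t(X)$. These
rings are Cohen--Macaulay normal domains. For $2\le t\le m\le n$ they are
singular, and they are Gorenstein exactly when $m=n$; see \cite{BV}. The ring
$A_2(m,n)$ is the section ring of $\cO(1)=\cO(1,1)$ on
$\mathbb P^{m-1}\times\mathbb P^{n-1}$. For $2\le m\le n$ it has
\[
d=m+n-1,\qquad a=-n,\qquad s=m-1,\qquad \cL=\cO(n-m,0).
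\]

\begin{prp}\label{prp:segre}
Let $A=A_2(m,n)$ with $m\ge3$ and $n\ge m+2$. Then $\omega_R$ does not build
the residue field.
\end{prp}

\begin{proof}
We have $s\ge2$. Put $c=n-m\ge2$. By the K\"unneth formula, if $p\ge1$ and
$H^p(\cO(\alpha,\beta))\ne0$, then one of the following holds:
\[
\begin{array}{lll}
p=m-1, & \alpha\le-m, & \beta\ge0;\\
p=n-1, & \alpha\ge0, & \beta\le-n;\\
p=m+n-2, & \alpha\le-m, & \beta\le-n.
\end{array}
\]
Take $(\alpha,\beta)=(2c+j,j)$. The first case cannot occur. In the second,
$p+j\le-1$. In the third, $j\le-m-2c$, so $p+j\le m-2-c\le m-4$. As
$s-2=m-3\ge0$, condition (2) of Proposition \ref{prp:bundles} holds.

Call a sheaf $\cG$ \emph{regular} if $H^p(\cG(-u_1,-u_2))=0$ for all
$u_1,u_2\ge0$ with $p=u_1+u_2\ge1$. By Hering, Schenck, and Smith
\cite[Theorem 2.1]{HSS}, a regular sheaf $\cG$ is globally generated.
Moreover, for $\alpha,\beta\ge0$ the sheaf $\cG(\alpha,\beta)$ is regular, and
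$H^0(\cG)\otimes H^0(\cO(\alpha,\beta))\to H^0(\cG(\alpha,\beta))$ is
surjective. So condition (1) follows once every $\cG_i$ is regular.

By the list above, $\cG_0=\cO(c,0)$ and $\cO(1,1)$ are regular. Assume that
$\cG_i$ is regular, let $p=u_1+u_2\ge1$, and put $v=(1-u_1,1-u_2)$. Since
$H^p(\cO(v))=0$, the group $H^p(\cG_{i+1}(-u_1,-u_2))=H^p(\cM_i(v))$ is the
cokernel of
\[
H^0(\cG_i)\otimes H^{p-1}(\cO(v))\longrightarrow H^{p-1}(\cG_i(v)).
\]
If $p=1$, then $v$ is $(0,1)$ or $(1,0)$, and the map is surjective. If
$p\ge2$, say with $u_1\ge1$, then $v=(0,1)-(u_1-1,u_2)$, and the target
vanishes because $\cG_i(0,1)$ is regular. The case $u_2\ge1$ is symmetric.
Thus $\cG_{i+1}$ is regular.
\end{proof}

\begin{prp}\label{prp:curves}
Let $k$ be algebraically closed of characteristic zero, and let $Y$ be a
smooth non-hyperelliptic curve of genus $g\ge3$. Let $\cO(1)$ be a line bundle
of degree $e\ge2g+3$ with $H^0(K_Y^{-1}(1))=0$, and let $A=\Gamma_*(\cO)$.
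Then $\omega_R$ does not build the residue field.
\end{prp}

\begin{proof}
As $e\ge2g+1$, the ring $A$ is standard graded and normal of dimension two.
One has $a=0$, $s=2$, and $\cL=K_Y$. Condition (2) of Proposition
\ref{prp:bundles} asks that $H^1(K_Y^{\otimes2}(j))=0$ for $j\ge-1$. By Serre
duality this is the hypothesis for $j=-1$, and it holds for degree reasons
when $j\ge0$.

For condition (1) we use the following facts.
\begin{itemize}
\item A semistable bundle of slope $>2g-2$ has no $H^1$, and one of slope
$>2g-1$ is globally generated.
\item In characteristic zero, tensor products of semistable bundles are
semistable.
\item The kernel bundle $\cM_0$ of $K_Y$ is semistable of slope $-2$
\cite{PR}.
\item The kernel bundle of a semistable bundle of slope $\ge2g$ is semistable
of slope $\ge-2$ \cite[Theorem 1.2]{But}.
\end{itemize}
By induction, every $\cM_i$ is semistable of slope $\ge-2$, and every $\cG_i$
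with $i\ge1$ is semistable of slope $\ge e-2\ge2g+1$. So all $\cG_i$ are
globally generated.

Let $\cN=\cO(j)$ or $\cN=K_Y(j)$ with $j\ge1$. Then
$H^1(\cM_i\otimes\cN)=0$, so the multiplication map in (1) is surjective. The
case $\cN=\cO$ is trivial. Finally, let $\cN=K_Y$. For $i=0$, surjectivity is
Max Noether's theorem. For $i\ge1$, it follows from
$H^1(\cM_0\otimes\cG_i)=0$, which holds because this bundle is semistable of
slope $\ge2g-1$.
\end{proof}

\section{The main theorems}\label{sec:main}

We now assemble the results. Besides the preceding sections, the first proof
uses Proposition \ref{prp:stairs} from Section \ref{sec:stairs}.

\begin{thm}\label{thm:main}
Let $k$ be any field, let $2\le t\le m\le n$, and let $R$ be the localization
of $A_t(m,n)$ at its irrelevant ideal.
\begin{enumerate}
\item[(a)] If $t<m$ and $n\ge m+2$, then $R$ is not strongly G-regular.
\item[(b)] If $t=m<n$, then $R$ is strongly G-regular.
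\item[(c)] If $t=2$, then $R$ is strongly G-regular if and only if $n=m+1$ or
$m=2<n$.
\item[(d)] If $t=2$, $m=3$, and $n\ge5$, then $R$ is a normal isolated
singularity which is G-regular but not strongly G-regular.
\end{enumerate}
\end{thm}

\begin{proof}
After one entry of $X$ is inverted, $A_t(m,n)$ becomes a localization of a
polynomial ring over $A_{t-1}(m-1,n-1)$, and the ideal of $u$-minors becomes
the ideal of $(u-1)$-minors \cite[Proposition 2.4]{BV}.

(a) Let $\fp$ be the prime ideal generated by the $(t-1)$-minors. By the above,
$R_\fp$ is the local ring at the vertex of $A_2(m-t+2,n-t+2)$, formed over a
rational function field. Since $m-t+2\ge3$, Proposition \ref{prp:segre} and
\ref{facts}(a) apply.

(b) By the above, every singular localization of $R$ is a localization of a
polynomial ring over $A'=A_u(u,u+n-m)$, for some $u\ge2$, at a prime that
contains the irrelevant ideal of $A'$. Modulo a regular sequence it becomes
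the local ring at the vertex of $A'$ over an extension field $k'$.

Put $c=n-m+1\ge2$. Specialize the $(i,j)$ entry of the matrix to $y_{j-i+1}$
for $1\le j-i+1\le c$, and to $0$ otherwise. This factors out a linear system
of parameters and gives $k'[y_1,\dots,y_c]/(y_1,\dots,y_c)^u$. Now apply parts
(d), (c), and (b) of \ref{facts}.

(c) If $m=n$, then $R$ is Gorenstein and singular, so it is not even
G-regular. The case $m=2<n$ is (b), and the case $m\ge3$, $n\ge m+2$ is (a).
If $n=m+1$, then $R$ is a non-Gorenstein isolated singularity, and $\omega_R$
builds the residue field by Proposition \ref{prp:stairs}. So $R$ is strongly
G-regular by \ref{facts}(b).

(d) By (a), it remains to prove G-regularity. The sums of the antidiagonals of
$X$ form a linear system of parameters of $A_2(3,n)$. The quotient has Hilbert
function $\bigl(1,2u,\binom u2\bigr)$ with $u=n-1$. The equation
$2u=\binom u2+1$ is equivalent to $u^2-5u+2=0$, which has no integer solution.
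So $R$ is G-regular by \ref{facts}(e).
\end{proof}

\begin{thm}\label{thm:curves}
Let $Y$ and $\cO(1)$ be as in Proposition \ref{prp:curves}, and let $R$ be the
local ring at the vertex of the cone. Then $R$ is a two-dimensional normal
local domain which is G-regular but not strongly G-regular. This applies to
every non-hyperelliptic curve of genus $g\ge6$, with a general line bundle of
any degree $e$ such that $2g+3\le e\le3g-3$.
\end{thm}

\begin{proof}
By Proposition \ref{prp:curves} and \ref{facts}(a), the ring $R$ is not
strongly G-regular. Its quotient by a linear system of parameters has Hilbert
function $(1,e-g-1,g)$. Since $e\ne2g+2$, it is G-regular by \ref{facts}(e).

If $e\le3g-3$, then $K_Y^{-1}(1)$ has degree at most $g-1$, and a general line
bundle of such a degree has no non-zero section.
\end{proof}

\begin{rmk}
Square matrices give singular Gorenstein rings. Thus Theorem \ref{thm:main}
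decides strong G-regularity for all generic determinantal rings except those
with $3\le t<m$ and $n=m+1$. We have not been able to settle this family. Its
defining equations are not quadratic, and localization only leads back to
$A_2(m-t+2,m-t+3)$, which is strongly G-regular at the vertex.
\end{rmk}

\section{Resolutions along a staircase}\label{sec:stairs}

In this section, we prove that the canonical module of $A_2(m,m+1)$ builds the
residue field. We resolve $k$ by shifts of $A$ and $L$ in such a way that the
degrees grow more slowly than in any free resolution. This forces $k$ to split
off a truncation of the resolution. Splitting a long resolution by a vanishing
$\Ext$ group is a known device, cf.\ Orlov \cite{Orl}. The bookkeeping is
modelled on the Koszul filtrations of Conca, Trung, and Valla \cite{CTV}.

\begin{lem}\label{lem:split}
Let $A$ be standard graded and let $Z$ be a finitely generated graded
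$A$-module. If $N>\reg Z$, then $\Ext^N_A(k,Z)_0=0$.
\end{lem}

\begin{proof}
Consider the spectral sequence
$\Ext^p_A(k,H^q_\fm(Z))\Rightarrow\Ext_A^{p+q}(k,Z)$, and let $p+q=N$. The
$p$th module in the minimal free resolution of $k$ is generated in degrees
$\ge p$. Since $p>\reg Z-q$, the module $H^q_\fm(Z)$ vanishes in all degrees
$\ge p$. So $\Ext^p_A(k,H^q_\fm(Z))_0=0$.
\end{proof}

For the rest of the section put $n=m+1$ with $m\ge2$, and let
$B=k[x_1,\dots,x_m,y_1,\dots,y_n]$, bigraded by $\deg x_i=(1,0)$ and
$\deg y_j=(0,1)$. Then
\[
A=A_2(m,n)=\bigoplus\nolimits_jB_{(j,j)}
\qquad\text{and}\qquad
L=\bigoplus\nolimits_jB_{(j+1,j)} .
\]

\begin{dfn}
For $\ell\ge0$ put $u_\ell=(\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$. A
\emph{staircase module} is a sequence $M=(M_\ell)_{\ell\ge0}$ of vector spaces
together with unital and associative multiplications
\[
B_{u_h-u_\ell}\otimes M_\ell\longrightarrow M_h\qquad(\ell\le h).
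\]
Its \emph{even part} is the graded $A$-module
$M^{\rm ev}=\bigoplus_jM_{2j}$. A bigraded $B$-module $E$ gives the staircase
module $E^\flat=(E_{u_\ell})_{\ell\ge0}$. Both $(-)^{\rm ev}$ and $(-)^\flat$
are exact functors.

For $\ell\ge0$ and a set $\Sigma$ of variables of $B$, put
\[
P_\ell=B(-u_\ell)^\flat
\qquad\text{and}\qquad
Q_\ell(\Sigma)=\bigl((B/(\Sigma))(-u_\ell)\bigr)^\flat .
\]
Call a variable \emph{near for $\ell$} if its degree is $u_{\ell+1}-u_\ell$,
and \emph{far for $\ell$} otherwise. The \emph{weight} of the pair
$(\ell,\Sigma)$ is $(n+1)\ell+f$, where $f$ is the number of variables in
$\Sigma$ that are far for $\ell$. Note that $0\le f\le n$.
\end{dfn}

Since $\Hom(P_\ell,M)=M_\ell$, the staircase module $P_\ell$ is projective.
Its even part is given by
\[
P_{2j}^{\rm ev}=A(-j)\qquad\text{and}\qquad P_{2j+1}^{\rm ev}=L(-j-1).
\]

\begin{lem}\label{lem:step}
Let $(\ell,\Sigma)$ have weight $w$. The kernel of $P_\ell\to Q_\ell(\Sigma)$
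has a finite filtration with quotients of the form $Q_{\ell'}(\Sigma')$, where
$(\ell',\Sigma')$ has weight at most $w+2n+1$.
\end{lem}

\begin{proof}
In this proof, near and far refer to $\ell$. List the elements of $\Sigma$ as
$z_1,\dots,z_r$, and put $\Sigma_i=\{z_1,\dots,z_{i-1}\}$. The kernel is
$\bigl((\Sigma)(-u_\ell)\bigr)^\flat$. It is filtered with quotients
$E_i^\flat$, where
\[
E_i=(B/(\Sigma_i))(-u_\ell-\deg z_i).
\]

If $z_i$ is near, then $E_i^\flat=Q_{\ell+1}(\Sigma_i)$. The weight of
$(\ell+1,\Sigma_i)$ is at most $(n+1)(\ell+1)+n\le w+2n+1$.

Let $z_i$ be far, and let $\mathfrak n$ be the ideal generated by the near
variables. For $h\le\ell+1$ the component of $E_i$ in degree $u_h$ is zero.
For $h\ge\ell+2$ it is spanned by monomials that contain a near variable,
because $u_h-u_\ell\ge(1,1)$. Hence $E_i^\flat=(\mathfrak nE_i)^\flat$.

The module $\mathfrak nE_i$ is filtered with quotients
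$(B/(\Sigma'))(-u_{\ell+2})$, where $\Sigma'$ is the union of $\Sigma_i$ and a
set of near variables. So $E_i^\flat$ is filtered by the corresponding modules
$Q_{\ell+2}(\Sigma')$. The far variables for $\ell+2$ and for $\ell$ are the
same, and $\Sigma'$ contains fewer of them than $\Sigma$ does, as
$z_i\notin\Sigma'$. Therefore $(\ell+2,\Sigma')$ has weight at most
$w+2(n+1)-1$.
\end{proof}

\begin{prp}\label{prp:stairs}
Let $A=A_2(m,m+1)$ with $m\ge2$. Then $\omega_R$ builds the residue field.
\end{prp}

\begin{proof}
Let $M_0=Q_0(\Sigma)$, where $\Sigma$ consists of all the variables. Then
$M_0^{\rm ev}=k$, and $(0,\Sigma)$ has weight $m\le n$. By Lemma
\ref{lem:step} and the horseshoe lemma, we obtain inductively exact sequences
of staircase modules
\[
0\longrightarrow M_{N+1}\longrightarrow X_N\longrightarrow M_N
\longrightarrow0\qquad(N\ge0).
\]
Here $X_N$ is a finite sum of modules $P_\ell$, and $M_N$ has a finite
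filtration by modules $Q_\ell(\Sigma')$ of weight at most $n+(2n+1)N$. For
each such quotient,
\[
\lfloor\ell/2\rfloor\le N-\frac{N}{2n+2}+\frac12 .
\]

The $A$-module $Q_\ell(\Sigma')^{\rm ev}$ equals
$Q_\epsilon(\Sigma')^{\rm ev}(-\lfloor\ell/2\rfloor)$, where
$\epsilon\in\{0,1\}$ is the parity of $\ell$. There are only finitely many
modules $Q_\epsilon(\Sigma')^{\rm ev}$, and each is finitely generated. So
their regularities have a common upper bound $c$, and
\[
\reg M_N^{\rm ev}\le N-\frac{N}{2n+2}+\frac12+c .
\]
Choose $N\ge1$ so large that the right-hand side is less than $N$.

Let $X$ be the complex $X_{N-1}^{\rm ev}\to\dots\to X_0^{\rm ev}$. Its terms
are finite sums of shifts of $A$ and $L$, so $X\in\T$. There is an exact
triangle in $\D$,
\[
M_N^{\rm ev}[N-1]\longrightarrow X\longrightarrow k
\longrightarrow M_N^{\rm ev}[N].
\]
The last morphism lies in $\Ext^N_A(k,M_N^{\rm ev})_0$, which is zero by Lemma
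\ref{lem:split}. Hence $k$ is a retract of $X$, and Lemma \ref{lem:graded}
finishes the proof.
\end{proof}

\end{document}
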